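\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proc}{Procedure}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Learning the Null from Heteroscedasticity:\\ Oracle Multiple Testing without a Model for the Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large-scale tests are calibrated against a null distribution that is often wrong. Existing ways of learning the null rely on an assumed shape or on additional data. We show that unequal standard errors can take the place of both, provided that they vary independently of the effects and the errors. We construct a heteroscedastic empirical null (HEN) procedure that controls the false discovery rate (FDR) in finite samples, whatever the distribution of the errors and the dependence among them. Under a weak identifiability condition it attains the asymptotic power of the oracle local FDR rule, which knows the distributions of the errors and the effects. In the same model, no valid rule based on $z$-values makes a discovery with probability above the nominal level. We also determine how much heteroscedasticity is needed. Suppose there are $m$ tests and $k$ signals, and the log standard errors have spread $h$. For a nonparametric class of nulls, the number of false discoveries in a tail can be learned to within $\sqrt k/h$ up to logarithmic factors, and no better. Strong signals are recovered when $kh^2\gg\log^3m$, and recovery can be impossible when $kh^2\ll\log^2m$.
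\end{abstract}

\section{Introduction}\label{sec:intro}

Studies in genomics, imaging and online experimentation test thousands of hypotheses at once. Each study unit supplies an estimate $X_i$ and a standard error $\sigma_i$. The usual analysis forms $Z_i=X_i/\sigma_i$, refers it to the $N(0,1)$ distribution, and chooses a cutoff that controls the false discovery rate (FDR; Benjamini and Hochberg, 1995).

Two objections have been raised to this practice. The first concerns power. Fu, Gang, James and Sun (2022) showed that $\sigma_i$ carries information about the alternative, and that standardization discards it. Their HART procedure ranks hypotheses by the local FDR given $(X_i,\sigma_i)$ and improves on the best $z$-value rule of Sun and Cai (2007). Its guarantees are asymptotic and assume independent normal errors. Later conformal methods bring finite-sample arguments to testing with side information (Zhao and Sun, 2025; Seo and Lim, 2026), but they too need a model for the null or a sample from it.

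The second objection concerns validity. Efron (2004, 2007) showed that correlation and failed approximations can move the null $z$-values far from $N(0,1)$, and he proposed estimating an \emph{empirical null}. This is hard even when the null is known to be normal. With arbitrary alternatives, the known-null Benjamini--Hochberg (BH) procedure can be mimicked only up to about $m/\log m$ signals (Roquain and Verzelen, 2022). With shift alternatives in a fixed proportion, the two null parameters can be estimated only at logarithmic rates (Cai and Jin, 2010; Kotekal and Gao, 2024). Nonparametric approaches assume symmetry (Arias-Castro and Chen, 2017; Xiang et al., 2026), a sample of known nulls (Mary and Roquain, 2022; Gao and Zhao, 2023), or several nearly independent statistics for each hypothesis (Zheng et al., 2026). Fu et al.\ met a distorted null in their data analysis, and they left the extension of the empirical null to heteroscedastic data as an open problem.

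This article solves that problem under their assumption that the standard errors are independent of the effects. The main idea is that a true effect moves $Z_i$ further when $\sigma_i$ is small, whereas an error does not. Comparing units of different precision therefore reveals the null. We turn this comparison into the heteroscedastic empirical null (HEN) procedure, which has two steps. It first collects all distributions of errors and effects that are compatible with the pairs $(X_i,\sigma_i)$. It then chooses the best rejection region that is safe under all of them.

The results have three consequences. First, FDR control with oracle power needs no model for the errors. HEN is valid in finite samples for every error vector (Theorem \ref{thm:valid}) and is asymptotically as powerful as the oracle HART rule (Theorem \ref{thm:oracle}). Second, when the null is unknown, standardization loses essentially all power (Proposition \ref{prop:z}). Third, little heteroscedasticity is needed. Two distinct standard errors suffice to learn a nonparametric null at the rate $m^{-1/2}$ up to logarithms, and more accurately in the tails. The oracle can therefore be matched with only a polylogarithmic number of signals (Theorem \ref{thm:rate} and Corollary \ref{cor:sparse}). The rate is optimal up to a factor $\sqrt{\log m}$ (Theorem \ref{thm:lower}).

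Section \ref{sec:form} gives the model, an example, and the closest earlier work on identification. Section \ref{sec:hen} presents HEN and its theory. Section \ref{sec:disc} discusses limitations and open questions. The proofs are in the Appendix.

\section{Problem Formulation and the Issue of the Unknown Null}\label{sec:form}

We state the model first and then explain why the standard errors are informative about the null.

\subsection{Problem formulation}

We observe $(X_i,\sigma_i)$ for $i=1,\dots,m$, where $X_i=\mu_i+\sigma_i\eps_i$, and we test $H_{0,i}:\mu_i=0$. In terms of the precision $s_i=1/\sigma_i$, the data are the pairs $(Z_i,s_i)$ with
\begin{equation}\label{eq:model}
Z_i=\eps_i+s_i\mu_i .
\end{equation}
We consider two nested models.
\begin{description}
\item[Model I.] The $s_i$ are i.i.d.\ from an unknown law $\nu$ on $(0,\infty)$, independently of $(\eps_i,\mu_i)_{i\le m}$. The errors and the effects are arbitrary.
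\item[Model II.] In addition, the $\mu_i$ are i.i.d.\ from an unknown law $G$, independently of the errors. The non-null proportion $\pi=G(\RR\setminus\{0\})$ is at most a given $\bar\pi\in(0,1]$.
\end{description}
The choice $\bar\pi=1$ imposes no sparsity. Model II with i.i.d.\ $N(0,1)$ errors is the model of Fu et al.\ (2022).

Unless stated otherwise we condition on the errors, and in Model I also on the effects. Our validity statements thus cover errors with any joint distribution. Let $F_m$ be the empirical distribution of the $\eps_i$; this is the realized empirical null. Let $H_m$ be the empirical distribution of the pairs $(\eps_i,\mu_i)$ in Model I, and let $H_m=F_m\times G$ in Model II. Then $H_m$ lies in a known class $\cM$. In Model I, $\cM$ consists of all laws on $\RR^2$. In Model II, it consists of all products $F\times G$ with $G(\{0\})\ge1-\bar\pi$.

If a rule makes $N$ rejections of which $V$ are false, its false discovery proportion is $\mathrm{FDP}=V/\max(N,1)$. Its FDR is $\EE(\mathrm{FDP})$ and its marginal FDR is $\mathrm{mFDR}=\EE V/\EE N$. We measure power by the number of true positives $\TP=N-V$ and its expectation ETP. The nominal level is $\alpha\in(0,1)$.

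\subsection{Standardization and power loss: an illustrative example}\label{sec:example}

Let $s_i$ equal $1$ or $2$ with equal probability. In one study the errors are $N(0,1)$ and a fraction $\pi$ of the effects equal a large number $a$. The $z$-values then follow
\begin{equation}\label{eq:toy}
(1-\pi)N(0,1)+\tfrac\pi2N(a,1)+\tfrac\pi2N(2a,1).
\end{equation}
In a second study every effect is zero, and the errors contain artifacts that give them the law \eqref{eq:toy}. The two sets of $z$-values have the same distribution. Yet nearly every large $z$-value is a true discovery in the first study, and every one is false in the second. The obstruction is general.

\begin{proposition}\label{prop:z}
Fix $\nu$, and suppose that a possibly randomized rule has FDR at most $\alpha$ throughout Model II. If the rule uses only the $z$-values, or if $\nu$ is a point mass, then it makes a rejection with probability at most $\alpha$, whatever the errors and effects.
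\end{proposition}

To see this, fix $z\in\RR^m$ and take $\mu_i=0$ and $\eps_i=z_i$ for all $i$. The FDR is then the probability that the rule rejects anything on input $z$.

The pairs $(Z_i,s_i)$ separate the two studies easily. In the first, the mode at $a$ appears only when $s_i=1$, and the mode at $2a$ only when $s_i=2$. In the second, both modes appear in both groups. It is not enough in general to declare null whatever the groups have in common, since effects of sizes $a$ and $2a$ put a mode at $2a$ in each group. The right comparison uses the convolution structure. Let $f$ and $g$ be the characteristic functions of the errors and effects, so that group $s$ has characteristic function $\varphi_s(t)=f(t)g(st)$. If these functions have no zeros, then
\begin{equation}\label{eq:product}
g(t)=\prod_{j\ge1}\frac{\varphi_2(2^{-j}t)}{\varphi_1(2^{-j}t)},\qquad f(t)=\frac{\varphi_1(t)}{g(t)} .
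\end{equation}

\subsection{Heteroscedasticity and identification}

The identification principle in \eqref{eq:product} is known. Meister, Stadtm\"uller and Wagner (2010) showed that two noise scales identify a signal density when the error density is unknown, and they obtained nearly optimal rates for the signal density. Equation \eqref{eq:model} is also a random coefficient regression, for which identification and consistent minimum distance estimation go back to Beran and Hall (1992) and Beran and Millar (1994). Our Lemma \ref{lem:ident} adapts these ideas. At the level of second moments, a similar comparison underlies LD score regression in genetics (Bulik-Sullivan et al., 2015).

Multiple testing requires more. It needs a guarantee in finite samples, with errors that may be dependent. It also needs null \emph{tail} probabilities with an error that is small relative to $\pi$, and $\pi$ may be far below $m^{-1/2}$. Our main technical result, Proposition \ref{prop:stable}, provides this accuracy. It shows that recovering the null is nearly well posed, even for normal errors, where recovering the effect distribution is severely ill posed.

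\section{HEN: Testing with a Heteroscedastic Empirical Null}\label{sec:hen}

Section \ref{sec:or} describes the oracle benchmark and Section \ref{sec:dd} defines the procedure. Section \ref{sec:theory} establishes validity and asymptotic optimality. Section \ref{sec:rate} gives finite-sample upper and lower bounds.

\subsection{The oracle rule}\label{sec:or}

For a law $H$ of $(\eps,\mu)$, let $P_{H,\nu}$ be the law of $(\eps+s\mu,s)$ under $H\times\nu$. Write $P_{H,\nu}=P^0_{H,\nu}+P^1_{H,\nu}$, where the two terms are the contributions of $\{\mu=0\}$ and $\{\mu\ne0\}$. The local FDR is $T=dP^0_{H,\nu}/dP_{H,\nu}$. Define the oracle power
\begin{equation}\label{eq:beta}
\beta_H(\alpha)=\sup\left\{P^1_{H,\nu}(R):\ R\text{ Borel},\ P^0_{H,\nu}(R)\le\alpha P_{H,\nu}(R)\right\}.
\end{equation}
Suppose that the pairs $(\eps_i,\mu_i)$ are i.i.d.\ from $H$ and that $T$ has a continuous distribution. Then $m\beta_H(\alpha)$ is the ETP of the oracle HART rule, which thresholds $T$. By Theorem 1 of Fu et al.\ (2022), whose argument does not use normality, no rule with $\mathrm{mFDR}\le\alpha$ has a larger ETP.

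\subsection{Data-driven procedure and computation}\label{sec:dd}

For finite positive measures $A$ and $B$ on the line or the plane, put
\[
d(A,B)=\sup_R\left|\sqrt{A(R)}-\sqrt{B(R)}\right|,
\]
where $R$ ranges over all intervals or all rectangles (products of intervals), respectively. The square root makes $d$ sensitive to the tails. Let $\hat P$ and $\hat\nu$ be the empirical distributions of the $(Z_i,s_i)$ and of the $s_i$. Define the confidence set
\begin{equation}\label{eq:conf}
\cC=\left\{H\in\cM:\ d(\hat P,P_{H,\hat\nu})\le2\tau\right\},\qquad \tau=\frac{2+\sqrt{5\log(2m)}}{\sqrt m}.
\end{equation}

A \emph{region} is a finite disjoint union of rectangles $(a,b]\times(a',b']$ with rational or infinite endpoints. The regions form a countable algebra, which we enumerate in a fixed order. Let $D(R)$ be the least number of such rectangles that make up $R$, and define
\begin{equation}\label{eq:U}
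U(R)=\Big\{\sup_{H\in\cC}\sqrt{P^0_{H,\hat\nu}(R)}+2\tau\sqrt{D(R)}\Big\}^2 .
\end{equation}
The number $mU(R)$ will bound the number of nulls in $R$.\footnote{The supremum is that of a Borel function over a Borel set, so it is universally measurable.}

\begin{proc}[HEN]\label{proc:hen}
If $\cC$ is empty, reject nothing. Otherwise call a region $R$ admissible if $U(R)\le(\alpha-1/m)\hat P(R)$. Among the admissible regions, let $\hat R$ be the first that maximizes $m\hat P(R)-\lfloor mU(R)\rfloor$. Reject $H_{0,i}$ if $(Z_i,s_i)\in\hat R$.
\end{proc}

The maximum exists because the empty region is admissible and the objective is an integer not exceeding $m$. Optimizing over a confidence set is the $F$-localization idea of Ignatiadis and Wager (2022); Roquain and Verzelen (2022) also use confidence regions for the null. Selecting a rejection set from simultaneous bounds follows Genovese and Wasserman (2004) and Goeman and Solari (2011).

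\begin{remark}\label{rem:lp}{\rm
In Model I the supremum in \eqref{eq:U} reduces to a finite linear program. It suffices to impose \eqref{eq:conf} on rectangles whose endpoints are data values or infinite. The constraints and the objective are then linear in the masses that $H$ gives to the faces of an arrangement of $O\{m^2+D(R)\}$ lines in the $(\eps,\mu)$ plane. Theorems \ref{thm:valid} and \ref{thm:oracle} hold, with the same proofs, if the search is limited to the empty region and those of the first $m$ regions that have $D(R)\le m$. That version solves at most $m$ linear programs of polynomial size.}
\end{remark}

\subsection{Theoretical properties of HEN}\label{sec:theory}

Validity needs no conditions beyond the model.

\begin{theorem}\label{thm:valid}
In Model I or Model II, with probability at least $1-1/m$, every region $R$ contains at most $mU(R)$ null observations. Consequently HEN satisfies $\PP(\mathrm{FDP}>\alpha)\le1/m$ and $\mathrm{FDR}\le\alpha$ for every $m$, every $\nu$ and every error vector.
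\end{theorem}

For optimality we fix $\nu$, let $m\to\infty$, and use the following conditions.

\begin{description}
\item[(C1)] $H_m$ converges weakly to a law $H$ under which $\eps+s\mu$ has no atoms for any $s>0$, and $P_{H,\nu}(T=\alpha)=0$.
\item[(C2)] One of the following holds.
\begin{itemize}
\item[(i)] The support of $\nu$ is infinite, and $\int e^{c(|\eps|+|\mu|)}dH<\infty$ for some $c>0$.
\item[(ii)] The model is Model II, $\nu$ is not a point mass, and $H=F\times G$, where neither $F$ nor $G$ has a characteristic function that vanishes on a nonempty open interval.
\end{itemize}
\end{description}

\begin{theorem}\label{thm:oracle}
Under (C1) and (C2), HEN satisfies $\PP\{\TP/m\ge\beta_H(\alpha)-c\}\to1$ for every $c>0$. In particular,
\[
\liminf_{m\to\infty}\ \mathrm{ETP}/m\ \ge\ \beta_H(\alpha).
\]
\end{theorem}

\begin{remark}{\rm
Case (i) lets the errors depend on the effects. Case (ii) needs only two distinct standard errors and no moments. Its condition on $F$ is the usual one for deconvolution with a \emph{known} error law. Its condition on $G$ holds if $\pi<1/2$, since then $|g|\ge1-2\pi$, and it also holds if $G$ has exponential tails. Thus, in the normal model of Fu et al.\ (2022) with bounded effects and unequal variances, HEN matches the oracle HART rule without being told that the errors are normal or independent. Because we condition on the errors, $H$ may depend on latent factors. For example, equicorrelated normal errors with correlation $\rho$ and common factor $W$ give $F=N(\sqrt\rho\,W,1-\rho)$.}
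\end{remark}

\subsection{How much heteroscedasticity is needed?}\label{sec:rate}

Theorem \ref{thm:oracle} says nothing about sparse signals or nearly equal standard errors. To treat these cases we work in Model II with $\bar\pi<1/2$.

A law $F_0$ is \emph{self-decomposable} if, for $\eps\sim F_0$ and every $c\in(0,1)$, there is an independent $W_c$ such that $c\eps+W_c\sim F_0$. These laws are exactly the limits of normalized sums of independent, asymptotically negligible variables (Sato, 1999, Section 15), so they are natural nulls for test statistics. They include the normal, Student $t$, Laplace, logistic and stable laws, with any location and scale (Steutel and van Harn, 2004). We also let a fraction of the errors carry arbitrary additive outliers, as in \eqref{eq:toy}.

\begin{description}
\item[(C3)] $F=F_0*O$, where $F_0$ is self-decomposable with density at most $b$, and $O$ is a law with $\pi_O=O(\RR\setminus\{0\})\le\bar\pi$. We write $p=\pi+\pi_O$.
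\item[(C4)] For some $h\in(0,1]$ there are functions $u_0$ and $u_1$, each an average of indicators of possibly empty intervals, such that the measure $u_1\nu$ is the image of $u_0\nu$ under $s\mapsto e^{-h}s$. Their common mass is $w>0$.
\end{description}

\begin{remark}{\rm
The quantity $h\sqrt w$ measures the heteroscedasticity. If $\nu$ has two atoms with ratio $e^h$, we may take $w$ to be the smaller of their masses. If $\log\sigma_i$ is uniform on an interval of length $2h$, we may take $w=1/2$. For $\sigma_i\sim U[0.5,4]$, as in Fu et al.\ (2022), the weights $\mathbb I(0.5\le\sigma\le2)$ and $\frac12\mathbb I(1\le\sigma\le4)$ give $h=\log2$ and $w=3/7$. HEN uses none of these quantities.}
\end{remark}

The key step is the following deterministic inequality. For a measure $A$ on $\RR$, let $A^{[j]}$ be its image under $x\mapsto e^{-jh}x$.

\begin{proposition}\label{prop:stable}
Let $\bar\pi<1/2$ and $h,\gamma>0$. Let $F$ satisfy (C3), let $F'$ be any law, and let $G$ and $G'$ be laws with mass at least $1-\bar\pi$ at zero. Suppose that
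\[
d(F*G,\ F'*G')\le\gamma\qquad\text{and}\qquad d(F*G^{[1]},\ F'*G'^{[1]})\le\gamma .
\]
Suppose also that $F(|x-x_0|>M)\le\gamma^2$ and $G(|x|>M)\le\gamma^2$ for some $x_0$ and $M$. Let $K\ge1$ be an integer with $bMe^{-Kh}\le\gamma^2$, and put $\eta=K\gamma$. Then for every interval $I$,
\[
|F'(I)-F(I)|\le C\eta\sqrt{F(I)+p+\eta^2},
\]
where $C$ depends only on $\bar\pi$.
\end{proposition}

To apply this to HEN, take any $F$ satisfying (C3) as an approximation to $F_m$. Choose $x_0$ and $M$ with $F(|x-x_0|>M)\le1/m$ and $\PP(|s_i\mu_i|>M)\le1/m$, and define
\begin{equation}\label{eq:eta}
L=\log(e+mbM),\qquad \tau_F=\tau+d(F_m,F),\qquad \eta=\frac{L\,\tau_F}{h\sqrt w}.
\end{equation}
If the errors are i.i.d.\ from $F$, possibly given latent factors, then $\tau_F\le2\tau$ with probability at least $1-1/(4m)$ by Lemma \ref{lem:conc}. If also $bM$ is polynomial in $m$, then $\eta=O\{\log^{3/2}m/(h\sqrt{wm})\}$.

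\begin{theorem}\label{thm:rate}
Assume Model II with $\bar\pi<1/2$, (C3) and (C4), and write $P=P_{F\times G,\nu}$. There is a constant $C$, depending only on $\alpha$ and $\bar\pi$, such that the following hold with probability at least $1-1/m$.
\begin{itemize}
\item[(a)] The set $\cC$ is nonempty, and every $F'\times G'\in\cC$ satisfies, for all intervals $I$,
\[
|F'(I)-F(I)|\le C\eta\sqrt{F(I)+p+\eta^2}.
\]
\item[(b)] Let $R$ be any region whose sections $\{z:(z,s)\in R\}$ are unions of at most $q\ge1$ intervals. Put $\xi=q\eta+\tau_F\sqrt{D(R)}$ and $\Delta=C(\xi\sqrt p+\xi^2)$. If $(F\times\nu)(R)\le\alpha P(R)-\Delta$, then HEN satisfies
\[
\TP/m\ \ge\ P(R)-(F\times\nu)(R)-\Delta .
\]
\end{itemize}
\end{theorem}

The constraint $(F\times\nu)(R)\le\alpha P(R)$ is the population form of the BH constraint with known null $F$. Let $k=mp$ be the expected number of signals plus outliers. For regions of bounded complexity and $w\asymp1$, the slack $m\Delta$ is of order $\sqrt k/h+1/h^2$ up to logarithms. This is small enough to match the unrestricted oracle in very sparse problems.

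\begin{corollary}\label{cor:sparse}
Assume Model II with $\bar\pi<1/2$ and (C4), where $G$ and $\nu$ may vary with $m$. Suppose that the errors happen to be i.i.d.\ from $F=N(0,1)$, the $s_i$ lie in a fixed compact subset of $(0,\infty)$, $|\mu_i|\le\log m$, and $\pi=k/m\to0$. Fix $\alpha'<\alpha$, and let $r_m=m\beta_{F\times G}(\alpha')$ be the ETP of the oracle HART rule at level $\alpha'$. If
\[
r_m\gg\frac{\sqrt k\,\log^{3/2}m}{h\sqrt w},
\]
then HEN has $\TP\ge\{1-o(1)\}r_m$ with probability tending to one.
\end{corollary}

When the oracle finds a fixed fraction of the signals, the condition reads $kh^2w\gg\log^3m$. The last theorem shows that a condition of this form is unavoidable.

\begin{theorem}\label{thm:lower}
Let $m\ge3$, $\bar\pi<1/2$, $0<k\le\bar\pi m$, $0<h\le1$ and $1\le\ell\le\log m$. Let $\nu$ be any law on $[1,e^h]$, and let $I=(2\sqrt{\log m},\infty)$. There are pairs $(F^\theta,G^\theta)$, $0\le\theta\le1$, satisfying (C3) with $\pi\le p\le k/m$ and $L=O(\log m)$, for which the following hold when the errors are i.i.d.\ from $F^\theta$ and the effects are i.i.d.\ from $G^\theta$.
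\begin{itemize}
\item[(a)] At $\theta=0$ the errors are $N(0,1)$ and $m\pi\ge3k/4$. The rule that rejects when $Z_i\in I$ has $\EE V\le1/m$ and finds each signal with probability at least $0.99(1-m^{-2})$. However, any rule with $\mathrm{FDR}\le\alpha$ at $\theta=1$ makes a rejection at $\theta=0$ with probability at most
\[
\alpha+2h\sqrt k/\ell .
\]
\item[(b)] Every estimator of $mF^\theta(I)$ has, for some $\theta$, an error of at least $\min(k,\ell\sqrt k/h)/120$ with probability at least $0.45$.
\end{itemize}
\end{theorem}

Take $\ell=\log m$ and two equally likely standard errors with ratio $e^h$. If $kh^2\ll\log^2m$, then at $\theta=0$ every valid rule rejects nothing with probability at least $1-\alpha-o(1)$. If $kh^2\gg\log^3m$, then by Theorem \ref{thm:rate}(b) HEN finds at least a fraction $0.99-o(1)$ of the same signals. In the latter range, Theorem \ref{thm:rate}(a) estimates $mF^\theta(I)$ to within $O(\sqrt k\log^{3/2}m/h)$, which matches part (b) up to a factor $\sqrt{\log m}$. The choice $\ell=1$ shows that $kh^2$ must stay away from zero even for effects of order $\sqrt{\log m}$.

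\section{Discussion}\label{sec:disc}

\subsection{Side information about the null}

Side information is usually used to improve the ranking of hypotheses whose null distribution is given. Here it supplies the null itself. The only property of $s_i$ that we use is that it multiplies the effect and leaves the error unchanged. Any known covariate with this property can play the same role, such as the square root of a sample size. This has an implication for design. By Proposition \ref{prop:z}, giving every unit the same precision makes the null impossible to learn without further assumptions. Assigning two different precisions at random can make it learnable at a nearly parametric rate.

\subsection{Open issues and future directions}

Several limitations remain. First, we assume that the $\sigma_i$ are known and independent of the effects and the errors. Precision does predict effects in many applications (Chen, 2022), and our guarantees do not cover that case. Some restriction is necessary, because effects proportional to $\sigma_i$ cannot be distinguished from errors. Second, the results are theoretical, and we report no numerical experiments. The radius $\tau$ is conservative. In Model II the set $\cC$ is not convex, and we have no efficient algorithm that attains Theorem \ref{thm:rate}. Third, under dependence the benchmark \eqref{eq:beta} is the best rejection region for the realized null. A rule that knew the dependence structure could do better. Finally, it would be useful to close the gap of $\sqrt{\log m}$, and to find rates in Model I and for nulls outside (C3).

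\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arias-Castro, E. and Chen, S. (2017). Distribution-free multiple testing. \emph{Electron. J. Statist.} 11.
\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} 57.
\item Beran, R. and Hall, P. (1992). Estimating coefficient distributions in random coefficient regressions. \emph{Ann. Statist.} 20.
\item Beran, R. and Millar, P. W. (1994). Minimum distance estimation in random coefficient regression models. \emph{Ann. Statist.} 22.
\item Bulik-Sullivan, B. K. et al. (2015). LD Score regression distinguishes confounding from polygenicity in genome-wide association studies. \emph{Nature Genetics} 47.
\item Cai, T. T. and Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38.
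\item Chen, J. (2022). Empirical Bayes when estimation precision predicts parameters. arXiv:2212.14444.
\item Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99.
\item Efron, B. (2007). Correlation and large-scale simultaneous significance testing. \emph{J. Amer. Statist. Assoc.} 102.
\item Fu, L., Gang, B., James, G. M. and Sun, W. (2022). Heteroscedasticity-adjusted ranking and thresholding for large-scale multiple testing. \emph{J. Amer. Statist. Assoc.} 117. arXiv:1910.08107.
\item Gao, Z. and Zhao, Q. (2023). Simultaneous hypothesis testing using internal negative controls with an application to proteomics. arXiv:2303.01552.
\item Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32.
\item Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statist. Sci.} 26.
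\item Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117.
\item Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\item Mary, D. and Roquain, E. (2022). Semi-supervised multiple testing. \emph{Electron. J. Statist.} 16.
\item Meister, A., Stadtm\"uller, U. and Wagner, C. (2010). Density deconvolution in a two-level heteroscedastic model with unknown error density. \emph{Electron. J. Statist.} 4, 36--57.
\item Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? \emph{Ann. Statist.} 50.
\item Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Seo, K. and Lim, J. (2026). Conformalized method for empirical Bayes normal mean inference problem with heteroscedastic variance. arXiv:2604.01629.
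\item Steutel, F. W. and van Harn, K. (2004). \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Dekker.
\item Sun, W. and Cai, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102.
\item Xiang, D., Fithian, W., Ignatiadis, N., Soloff, J. A. and Weinstein, A. (2026). Estimating the local false discovery rate under an unknown symmetric null. arXiv:2606.11548.
\item Xu, G., Liu, H., Tong, L. and Kailath, T. (1995). A least-squares approach to blind channel identification. \emph{IEEE Trans. Signal Process.} 43.
\item Zhao, Z. and Sun, W. (2025). A conformalized empirical Bayes method for multiple testing with side information. arXiv preprint.
\item Zheng, F., Li, P., Jiang, Y. and Yu, T. (2026). Revisiting dependence in multiple testing: empirical distribution approaches for FDP control. arXiv:2609.06509.
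\end{list}}

\newpage
\appendix

\section{Proofs of Theorems}

We use three lemmas, which are proved in Appendix \ref{app:lemmas}. The distance $d$ clearly satisfies the triangle inequality.

\begin{lemma}\label{lem:d}
\begin{itemize}
\item[(i)] For bounded nonnegative functions $a_1,a_2$ and a probability measure $\rho$,
\[
\Big|\Big(\int a_1\,d\rho\Big)^{1/2}-\Big(\int a_2\,d\rho\Big)^{1/2}\Big|\le\sup|\sqrt{a_1}-\sqrt{a_2}| .
\]
\item[(ii)] On the line, $d$ is unchanged by dilation and is not increased by convolution with a probability measure. Both $d(P_{H,\nu},P_{H,\nu'})$ and $d(P^0_{H,\nu},P^0_{H,\nu'})$ are at most $d(\nu,\nu')$. Also $d(P_{F\times G,\nu},P_{F'\times G,\nu})\le d(F,F')$.
\item[(iii)] If $R$ is a disjoint union of $D$ intervals or rectangles, then $|\sqrt{A(R)}-\sqrt{B(R)}|\le\sqrt D\,d(A,B)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:conc}
Consider $m$ independent random points on the line or the plane, not necessarily identically distributed, each of which may be absent. Let $\hat A$ give mass $1/m$ to each point that is present. Then $\PP\{d(\hat A,\EE\hat A)>\tau\}\le1/(4m)$.
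\end{lemma}

\begin{lemma}\label{lem:ident}
Suppose that $H_m\to H$ weakly and (C2) holds. If $H'_m\in\cM$ and $d(P_{H'_m,\nu},P_{H_m,\nu})\to0$, then $H'_m\to H$ weakly.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:valid}}

Let $\hat P^0$ be the part of $\hat P$ contributed by the null observations. Under our conditioning the triples $(Z_i,s_i,\mu_i)$ are independent in either model, with $\EE\hat P=P_{H_m,\nu}$ and $\EE\hat P^0=P^0_{H_m,\nu}$. By Lemma \ref{lem:conc}, the event
\[
\cE=\left\{d(\hat P,P_{H_m,\nu})\le\tau,\quad d(\hat P^0,P^0_{H_m,\nu})\le\tau,\quad d(\hat\nu,\nu)\le\tau\right\}
\]
has probability at least $1-1/m$. On $\cE$, Lemma \ref{lem:d}(ii) gives $H_m\in\cC$ and $d(\hat P^0,P^0_{H_m,\hat\nu})\le2\tau$. Lemma \ref{lem:d}(iii) then gives $\hat P^0(R)\le U(R)$ for all regions $R$, which is the first claim.

If $\alpha\le1/m$, only the empty region is admissible and the FDR is zero. Otherwise $\mathrm{FDP}\le\alpha-1/m$ on $\cE$, so $\mathrm{FDR}\le\alpha-1/m+\PP(\cE^c)\le\alpha$. \hfill$\square$

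\medskip
We record three further facts that hold on $\cE$. The first two follow from Lemma \ref{lem:d}:
\begin{align}
&d(P_{H',\nu},P_{H_m,\nu})\le4\tau\quad\text{for all }H'\in\cC,\label{eq:near}\\
&\sqrt{U(R)}\le\sup_{H'\in\cC}\sqrt{P^0_{H',\nu}(R)}+3\tau\sqrt{D(R)}.\label{eq:Ubound}
\end{align}
Since $V$ is an integer, $\TP\ge m\hat P(\hat R)-\lfloor mU(\hat R)\rfloor$. The definition of $\hat R$ therefore gives
\begin{equation}\label{eq:TP}
\TP/m\ge\hat P(R)-U(R)\quad\text{for every admissible }R.
\end{equation}

\subsection{Proof of Theorem \ref{thm:oracle}}

Write $P$, $P^0$ and $P^1$ for the measures belonging to $(H,\nu)$. Part (a) treats a fixed region, and Part (b) approximates the oracle by such a region.

\medskip\noindent\textbf{Part (a).} Let $H'_m\in\cM$ be any sequence with $d(P_{H'_m,\nu},P_{H_m,\nu})\le4\tau$. By Lemma \ref{lem:ident}, $H'_m\to H$ weakly. For a rectangle $I\times J$, the portmanteau theorem applied to the closed set $\bar I\times\{0\}$ gives
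\[
\limsup_m P^0_{H'_m,\nu}(I\times J)\le H(\bar I\times\{0\})\,\nu(J)=P^0(I\times J).
\]
The equality holds because $H$ has no atoms, by (C1). Since the sequence was arbitrary, \eqref{eq:near} and \eqref{eq:Ubound} show that $U(R)\le P^0(R)+o(1)$ on $\cE$ for each fixed region $R$. The $o(1)$ term is not random.

By (C1) and dominated convergence,
\[
P_{H_m,\nu}(I\times J)=\int_JH_m(\eps+s\mu\in I)\,\nu(ds)\to P(I\times J).
\]
Hence $\hat P(R)=P(R)+o(1)$ on $\cE$. If $P^0(R)<\alpha P(R)$, it follows that $R$ is admissible on $\cE$ for all large $m$. Then \eqref{eq:TP} gives $\TP/m\ge P^1(R)-o(1)$.

\medskip\noindent\textbf{Part (b).} Let $R^*$ be a Borel set with $P^1(R^*)>0$ that satisfies the constraint in \eqref{eq:beta}, namely $\int_{R^*}(T-\alpha)\,dP\le0$. If equality holds, then $P(R^*\cap\{T>\alpha\})>0$, because $P(T=\alpha)=0$. As $P$ has no atoms, we can make the inequality strict by deleting an arbitrarily small part of this set. The regions form an algebra that generates the Borel sets, so they approximate any Borel set in $P$-measure. Thus for every $c>0$ there is a region $R$ with $P^0(R)<\alpha P(R)$ and $P^1(R)\ge P^1(R^*)-c$. Apply Part (a), use $\PP(\cE)\to1$, and let $P^1(R^*)$ approach $\beta_H(\alpha)$. \hfill$\square$

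\subsection{Proof of Theorem \ref{thm:rate}}

We work on $\cE$, where $H_m\in\cC$.

\medskip\noindent\textbf{Part (a).} Let $F'\times G'\in\cC$. By \eqref{eq:near} and Lemma \ref{lem:d}(ii), $d(P_{F'\times G',\nu},P)\le4\tau_F$. Write $u_j=\int\mathbb I_J\,\rho_j(dJ)$ for $j=0,1$, where $\rho_j$ is a probability measure on intervals. Let $\bar G$ be the law of $s\mu$ for independent $s\sim u_0\nu/w$ and $\mu\sim G$. Define $\bar G'$ from $G'$ in the same way. These laws have the same masses at zero as $G$ and $G'$. By (C4),
\[
\int P(I\times J)\,\rho_j(dJ)=w\,(F*\bar G^{[j]})(I),\qquad j=0,1,
\]
and likewise for $F'$ and $\bar G'$. Lemma \ref{lem:d}(i) gives
\[
d(F*\bar G^{[j]},\,F'*\bar G'^{[j]})\le\gamma:=4\tau_F/\sqrt w,\qquad j=0,1 .
\]
We have $\gamma^2\ge1/(mw)\ge1/m$ and $\bar G(|x|>M)\le1/(mw)$. The integer $K=\lceil L/h\rceil\le2L/h$ satisfies $bMe^{-Kh}\le1/m$. Proposition \ref{prop:stable} therefore applies, and $K\gamma$ is at most $8$ times the $\eta$ of \eqref{eq:eta}. This proves (a).

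\medskip\noindent\textbf{Part (b).} Put $v=(F\times\nu)(R)$. Apply (a) to the at most $q$ intervals in each section of $R$, and integrate over $s$ using Jensen's inequality. For every $F'\times G'\in\cC$ this yields
\[
P^0_{F'\times G',\nu}(R)\le(F'\times\nu)(R)\le v+C_1q\eta\sqrt{v+p+\eta^2}.
\]
By \eqref{eq:Ubound}, $U(R)\le v+C_2\xi\sqrt{v+p+\xi^2}$. Since $d(\hat P,P)\le\tau_F$, Lemma \ref{lem:d}(iii) also gives $\hat P(R)\ge P(R)-2\xi\sqrt{P(R)}$.

The hypothesis implies $v\le\alpha P(R)$, and we always have $P(R)\le v+\pi$. Hence $v\le P(R)\le p/(1-\alpha)$. Note also that $\xi^2\ge1/m$. For a large enough constant in $\Delta$, we conclude that
\[
U(R)\le v+\Delta/3,\qquad \hat P(R)\ge P(R)-\Delta/3,\qquad 1/m\le\Delta/3 .
\]
Then $(\alpha-1/m)\hat P(R)\ge\alpha P(R)-2\Delta/3\ge v+\Delta/3\ge U(R)$. So $R$ is admissible, and \eqref{eq:TP} gives (b). \hfill$\square$

\subsection{Proof of Corollary \ref{cor:sparse}}

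Enclose the range of $s$ in a fixed interval $(s_-,s_+]$ with rational endpoints, where $s_->0$ and $s_+\ge1$. Put $B=s_+\log m$. The density of $P^1=P^1_{F\times G,\nu}$ with respect to $F\times\nu$ is
\[
\lambda(z,s)=\int_{\mu\ne0}\exp(s\mu z-s^2\mu^2/2)\,G(d\mu).
\]
It is strictly convex in $z$, and $|\partial\log\lambda/\partial\log s|\le3B^2$ for $|z|\le2B$.

Fix a small $c>0$. Partition $(s_-,s_+]$ into $O(\log^2m)$ intervals $J$ with rational endpoints and logarithmic length at most $c/(3B^2)$. Pick $s_J\in J$, and let $\tilde P^1$ have density $\lambda(z,s_J)$ on $\RR\times J$. For large $m$, both $P^1$ and $\tilde P^1$ give mass at most $1/m$ to $\{|z|>2B\}$. Elsewhere their densities differ by a factor of at most $e^c$.

Choose a Borel set $R^*$ that is feasible in \eqref{eq:beta} at level $\alpha'$ and has $r:=P^1(R^*)\ge e^{-c}r_m/m$. In each strip $\RR\times J$, replace $R^*$ by the superlevel set of $\lambda(z,s_J)$ with the same $(F\times\nu)$-mass. By the Neyman--Pearson lemma this does not decrease $\tilde P^1$. By convexity each section is a union of at most two half-lines. Shrink these to have rational endpoints, at a total cost of at most $1/m$ in $\tilde P^1$. We obtain a region $R$ with $q=2$, $D(R)=O(\log^2m)$, and
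\[
P^1(R)\ge e^{-2c}r-\frac3m,\qquad v:=(F\times\nu)(R)\le\frac{\alpha'r}{(1-\alpha')(1-\pi)} .
\]

Put $a_m=\log^{3/2}m/(h\sqrt w)$. With probability tending to one, $\tau_F\le2\tau$, and then $m\Delta=O(a_m\sqrt k+a_m^2)$. Since $a_m\sqrt k\ll r_m\le k$, we have $a_m\ll\sqrt k$. Hence $\Delta=o(r)$ and $1/m=o(r)$. Moreover,
\[
\alpha P(R)-v=\alpha P^1(R)-(1-\alpha+\alpha\pi)v\ge r\Big\{\alpha e^{-2c}-\frac{(1-\alpha)\alpha'}{1-\alpha'}-o(1)\Big\}.
\]
For small $c$ the term in braces has a positive limit, because $\alpha'<\alpha$. Theorem \ref{thm:rate}(b) now gives $\TP/m\ge P^1(R)-\pi v-\Delta\ge\{e^{-3c}-o(1)\}r_m/m$. Let $c\downarrow0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}

The construction moves a fraction $\theta$ of the signals into the errors. Put $\kappa=k/m$ and $a=4\sqrt{\log m}$. Let $Y$ have the gamma density $y^2e^{-y}/2$ on $(0,\infty)$, and let $Q_s$ be the law of $sae^{\ell(9-Y)}$. Then $Q_1([a,\infty))=\PP(Y\le9)>0.99$. For a finite measure $A$, let $\mathrm{CP}(A)$ be the law of the sum of the points of a Poisson process with intensity $A$. Define
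\[
F^\theta=N(0,1)*\mathrm{CP}(\theta\kappa Q_1),\qquad G^\theta=\mathrm{CP}\{(1-\theta)\kappa Q_1\}.
\]
Condition (C3) holds with $p\le\kappa$ and $b=1$. Each Poisson point is at most $am^9$, and a process has more than $m$ points with probability at most $1/(2m)$. So we may take $M=O(m^{11})$, and $L=O(\log m)$.

Given $s$, the law of $Z$ is $N(0,1)*\mathrm{CP}[\kappa\{\theta Q_1+(1-\theta)Q_s\}]$. Put $x=(\log s)/\ell$, so that $0\le x\le h/\ell\le1$. At the point $sae^{\ell(9-Y)}$ we have
\[
\frac{dQ_1}{dQ_s}=e^x(1-x/Y)_+^2\in[\,1-2x/Y,\ e^x\,].
\]
Since $\EE Y^{-2}=1/2$, it follows that $\int(dQ_1/dQ_s-1)^2dQ_s\le(e^x-1)^2+2x^2\le5x^2$.

The Kullback--Leibler divergence between Poisson processes with intensities $\psi A$ and $A$ is $\int(\psi\log\psi-\psi+1)\,dA\le\int(\psi-1)^2dA$. Summing the points and adding independent noise cannot increase it. The divergence between the laws of the full sample at $\theta$ and at $0$ is therefore at most $5k\theta^2h^2/\ell^2$. By Pinsker's inequality, their total variation distance is at most
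\begin{equation}\label{eq:TV}
2\theta h\sqrt k/\ell .
\end{equation}

\noindent\textbf{Part (a).} At $\theta=0$ we have $\pi=1-e^{-\kappa}\ge3\kappa/4$. A nonzero effect is at least $a$ with probability at least $0.99$, and a $N(0,1)$ variable exceeds $a/2$ with probability at most $m^{-2}$. This gives the claims about $I=(a/2,\infty)$. At $\theta=1$ all hypotheses are null, so the FDR is the probability of making a rejection. Now apply \eqref{eq:TV} with $\theta=1$.

\medskip\noindent\textbf{Part (b).} Take $\theta=\min\{1,\ell/(20h\sqrt k)\}$, so that \eqref{eq:TV} is at most $0.1$. The outliers are positive, and an outlier of size at least $a$ moves every point of $(-a/2,a/2)$ into $I$. Hence
\[
m\{F^\theta(I)-F^0(I)\}\ge\frac m2\left(1-e^{-0.99\theta\kappa}\right)\ge\frac{\theta k}3\ge\frac{\min(k,\ell\sqrt k/h)}{60}.
\]
By Le Cam's two-point argument, any estimator errs by at least half of this amount with probability at least $(1-0.1)/2$ under one of the two laws. \hfill$\square$

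\section{Proof of Proposition \ref{prop:stable}}

\subsection*{Summary of notation}

Constants depend only on $\bar\pi$. We may assume $\gamma\le1/4$, since otherwise the claim holds with $C=16$. Let $\|\cdot\|$ be the total variation norm, let $\delta_0$ be the point mass at zero, and put $c_0=1/(1-2\bar\pi)$.

Because $\|\delta_0-G\|=2\pi<1$, the law $G$ has a convolution inverse $G^{-1}=\sum_{n\ge0}(\delta_0-G)^{*n}$. This is a signed measure of total mass one and norm at most $c_0$. The same holds for $O$ and for all dilations of $G$ and $O$. For $j\ge0$ define
\begin{itemize}
\item $\Lambda=G'*G^{-1}$ and $S_j=F_0*\Lambda^{[j]}$;
\item $A_j=F_0*O^{[j]}*G^{[j]}*G'^{[j+1]}$ and $B_j=F_0*O^{[j]}*G^{[j+1]}*G'^{[j]}$;
\item $\Gamma_j=(O^{[j]}*G^{[j]}*G^{[j+1]})^{-1}$.
\end{itemize}
Then $A_j$ and $B_j$ are probability measures, and
\begin{equation}\label{eq:SG}
S_{j+1}=\Gamma_j*A_j,\qquad S_j=\Gamma_j*B_j,\qquad \|\Gamma_j-\delta_0\|\le\|\Gamma_j\|\cdot2(\pi_O+2\pi)\le C_0p,
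\end{equation}
where $C_0=4c_0^3$.

The proof has three steps. Step (a) shows that $S_j$ changes little from one scale to the next. Step (b) shows that $S_K$ is close to $F_0$ and deduces that $G'*(F'-F)$ is small. Step (c) removes the factor $G'$ without losing accuracy in the tails. We never deconvolve by $F_0$, which is why its smoothness does no harm.

\subsection{Proof of Step (a)}

We eliminate $F'$ by cross-convolution, as in multichannel blind identification (Xu et al., 1995). Convolve the first hypothesis with $G'^{[1]}$ and the second with $G'$. Both then involve $F'*G'*G'^{[1]}$, so Lemma \ref{lem:d}(ii) gives
\[
d(F*G*G'^{[1]},\ F*G^{[1]}*G')\le2\gamma .
\]
By self-decomposability, $F_0=F_0^{[j]}*W_j$ for some probability measure $W_j$. Dilating the last display by $e^{-jh}$ and convolving with $W_j$ yields
\begin{equation}\label{eq:AB}
d(A_j,B_j)\le2\gamma\qquad\text{for all }j\ge0 .
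\end{equation}
In particular, $A_j$ and $B_j$ differ by at most $4\gamma$ on every interval.

Fix an interval $I$ and put $y_j=\{S_j(I)+(C_0+1)p\}^{1/2}$. By \eqref{eq:SG} this is well defined, with $y_j^2\ge B_j(I)+p$ and $y_{j+1}^2\ge A_j(I)+p$. Write
\[
S_{j+1}-S_j=(A_j-B_j)+(\Gamma_j-\delta_0)*(A_j-B_j).
\]
Using \eqref{eq:AB} and $p\le\sqrt p\le\min(y_j,y_{j+1})$, we obtain
\[
|y_{j+1}^2-y_j^2|\le2\gamma\left\{\sqrt{A_j(I)}+\sqrt{B_j(I)}\right\}+4C_0p\gamma\le(2+2C_0)\,\gamma\,(y_j+y_{j+1}).
\]
Hence $|y_{j+1}-y_j|\le(2+2C_0)\gamma$. Summing over $j<K$ gives
\begin{equation}\label{eq:tele}
|y_K-y_0|\le(2+2C_0)\eta .
\end{equation}

\subsection{Proof of Step (b)}

We first bound the tails of $G'$. The law $F*G$ has mass at most $2\gamma^2$ outside $[x_0-2M,x_0+2M]$. By Lemma \ref{lem:d}(iii), $F'*G'$ has mass at most $8\gamma^2$ there. Since $F'*G'$ is an average of translates of $G'$, some interval of length $4M$ has $G'$-mass at least $1-8\gamma^2\ge1/2$. That interval contains zero, because $G'(\{0\})>1/2$. Thus $G'(|x|>4M)\le8\gamma^2$.

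Let $\omega(x)=\min(1,be^{-Kh}|x|)$, and put $\|A\|_\omega=\int\omega\,d|A|$ for a signed measure $A$. By the choice of $K$, we have $\|G\|_\omega\le2\gamma^2$ and $\|G'\|_\omega\le12\gamma^2$. Since $\omega$ is subadditive, $\|A*B\|_\omega\le\|A\|_\omega\|B\|+\|A\|\,\|B\|_\omega$. Therefore
\[
\|G^{-1}\|_\omega\le\sum_{n\ge1}n(2\bar\pi)^{n-1}\|G\|_\omega\le2c_0^2\gamma^2,\qquad \|\Lambda\|_\omega\le(12c_0+2c_0^2)\gamma^2 .
\]
Shifting an interval by $e^{-Kh}x$ changes its $F_0$-mass by at most $\omega(x)$, and $\Lambda$ has total mass one. Hence $|S_K(I)-F_0(I)|\le\|\Lambda\|_\omega\le C\gamma^2$.

Together with \eqref{eq:tele}, this shows that $y_0$ is within $C\eta$ of $\{F_0(I)+(C_0+1)p\}^{1/2}$. Put $a=p+\eta^2$. Squaring gives, for every interval $I$,
\[
|S_0(I)-F_0(I)|\le C\eta\sqrt{F_0(I)+a}.
\]
Now convolve with the probability measure $O*G$, which takes $S_0$ to $F*G'$ and $F_0$ to $F*G$. Jensen's inequality and the bound $(F*G)(I)\le F(I)+p$ give
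\begin{equation}\label{eq:GG}
|(F*G')(I)-(F*G)(I)|\le C\eta\sqrt{F(I)+a}.
\end{equation}
The first hypothesis gives $|(F'*G')(I)-(F*G)(I)|\le2\gamma\sqrt{F(I)+p}+\gamma^2$. Writing $E=F'-F$, we conclude that
\begin{equation}\label{eq:GE}
|(G'*E)(I)|\le C\eta\sqrt{F(I)+a}\qquad\text{for every interval }I .
\end{equation}

\subsection{Proof of Step (c)}

Write $G'=(1-\pi')\delta_0+G''$, where $G''$ is a positive measure of mass $\pi'\le\bar\pi$. By \eqref{eq:GG} and the inequality between arithmetic and geometric means,
\[
(F*G')(I)\le(3/2-\bar\pi)F(I)+C_1a .
\]
Subtracting $(1-\pi')F(I)$ gives $(F*G'')(I)\le F(I)/2+C_1a$. Put $\Psi(I)=F(I)+C_2a$, where $C_2=\max\{1,C_1/(1/2-\bar\pi)\}$. Then
\[
\int\Psi(I-x)\,G''(dx)\le F(I)/2+(C_1+\bar\pi C_2)a\le\Psi(I)/2 .
\]
By the Cauchy--Schwarz inequality and $\pi'<1/2$,
\begin{equation}\label{eq:contract}
\int\sqrt{\Psi(I-x)}\,G''(dx)\le\tfrac12\sqrt{\Psi(I)} .
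\end{equation}

Let $\zeta=\sup_I|E(I)|/\sqrt{\Psi(I)}$, which is finite because $a>0$. We have
\[
(1-\pi')E(I)=(G'*E)(I)-\int E(I-x)\,G''(dx).
\]
Thus \eqref{eq:GE} and \eqref{eq:contract} give $(1-\bar\pi)\zeta\le C\eta+\zeta/2$. Since $\bar\pi<1/2$, it follows that $\zeta\le C\eta/(1/2-\bar\pi)$, which proves the proposition. \hfill$\square$

\section{Proofs of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:d}}

Parts (i) and (iii) are the reverse triangle inequality in $L^2(\rho)$ and in $\RR^D$. For (ii), note that dilations and translates of intervals are intervals. For a rectangle $R$, the condition $(\eps+s\mu,s)\in R$ defines an interval in $s$ when $(\eps,\mu)$ is fixed, and an interval in $\eps$ when $(\mu,s)$ is fixed. Integrate over the fixed variables and apply (i). \hfill$\square$

\subsection{Proof of Lemma \ref{lem:conc}}

It suffices to treat the plane. For a set $R$, the count $N(R)=m\hat A(R)$ is a sum of independent Bernoulli variables; let $n(R)$ be its mean. The Chernoff exponent satisfies $y\log(y/n)-y+n\ge(\sqrt y-\sqrt n)^2$. Hence, for $x>0$,
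\begin{equation}\label{eq:chernoff}
\PP\left\{\left|\sqrt{N(R)}-\sqrt{n(R)}\right|>x\right\}\le2e^{-x^2}.
\end{equation}

Cut each axis at no more than $m-1$ quantiles of the corresponding marginal of $\EE\hat A$, so that each remaining open interval has marginal mass at most $1/m$. The cut points and open intervals form at most $2m-1$ pieces. There are at most $2m^2$ unions of consecutive pieces on each axis, and so at most $4m^4$ grid rectangles. Take $x^2=5\log(2m)$ in \eqref{eq:chernoff}. With probability at least $1-1/(4m)$, the deviation is at most $x$ for all grid rectangles.

Every rectangle $R$ lies between two grid rectangles $R^-\subseteq R\subseteq R^+$, where $R^-$ may be empty, with $n(R^+\setminus R^-)\le4$. By monotonicity, $|\sqrt{N(R)}-\sqrt{n(R)}|\le x+2=\tau\sqrt m$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:ident}}

We first show that $(H'_m)$ is tight. Since $\nu$ is not a point mass, there are $0<a_1<a_2$ and $c>0$ such that $(0,a_1]$ and $[a_2,\infty)$ each have $\nu$-mass at least $c$. Suppose that $|\eps+s\mu|\le B$ for some $s$ in each of these two sets. Then $(\eps,\mu)$ lies in the box
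\[
|\mu|\le\frac{2B}{a_2-a_1},\qquad |\eps|\le B+\frac{2a_1B}{a_2-a_1}.
\]
So the $H'_m$-mass outside this box is at most $c^{-1}P_{H'_m,\nu}(|z|>B)$. This equals $c^{-1}P_{H_m,\nu}(|z|>B)+o(1)$. Since $(H_m)$ is tight, so is $(H'_m)$.

Let $H'$ be a subsequential limit. The distribution functions of $P_{H'_m,\nu}$ and $P_{H_m,\nu}$ differ by $o(1)$, so $P_{H',\nu}=P_{H,\nu}$. Thus $\eps+s\mu$ has the same law under $H$ and $H'$ for $\nu$-almost every $s$, and by continuity for every $s>0$ in the support of $\nu$. It remains to show that $H'=H$.

\medskip\noindent\textbf{Case (i).} Both $\eps$ and $\mu$ are linear combinations of two of the variables $\eps+s\mu$, so $H'$ also has an exponential moment. For each $n$, the $n$th moments of $\eps+s\mu$ under $H$ and $H'$ are polynomials in $s$ that agree at infinitely many points. Hence all mixed moments of $H$ and $H'$ agree, and $H'=H$.

\medskip\noindent\textbf{Case (ii).} A weak limit of product laws is a product law, so $H'=F'\times G'$. After rescaling the effects, we may assume that the support of $\nu$ contains $1$ and some $r<1$. The characteristic functions then satisfy
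\[
f(t)g(t)=\tilde f(t)\tilde g(t),\qquad f(t)g(rt)=\tilde f(t)\tilde g(rt),
\]
where $\tilde f$ and $\tilde g$ belong to $F'$ and $G'$. Cross-multiplying gives $f(t)\{g(t)\tilde g(rt)-g(rt)\tilde g(t)\}=0$. As $f\ne0$ on a dense set, $g(t)\tilde g(rt)=g(rt)\tilde g(t)$ for all $t$.

By Baire's theorem, the set of $t$ with $g(r^jt)\ne0$ for all $j\ge0$ is dense. On this set $\tilde g(t)/g(t)=\tilde g(r^jt)/g(r^jt)$, which tends to $1$ as $j\to\infty$. By continuity $\tilde g=g$. Then $\tilde f=f$ on the dense set where $g\ne0$, and hence everywhere. \hfill$\square$

\end{document}
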